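# Information Rates for the Nonlinear Schrödinger Channel with a Multi-sample Receiver

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single-polarization optical fiber is studied whose field obeys the stochastic nonlinear Schrödinger equation with normal dispersion and distributed, bandlimited amplifier noise. The launch signal has a fixed bandwidth $W$, and the transmission interval tends to infinity before the power does. It has been open whether the capacity of this waveform channel stays bounded as the signal-to-noise ratio (SNR) grows. It is shown that it does not. An integrate-and-dump receiver whose oversampling factor grows polynomially with the SNR achieves at least $(3/20-o(1))\,W\log\mathsf{SNR}$ nats per second, for every fiber length and noise level. The logarithmic order is optimal. Each symbol is carried by a dark soliton created at a zero of a strong carrier. The main step shows that these solitons are nearly at rest in a time coordinate that the receiver can compute, up to offsets, from its samples. Anomalous dispersion and white receiver noise are not covered.

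## I. Introduction

Dispersion, Kerr nonlinearity and amplifier noise act together along an optical fiber [1]. The rates of conventional systems rise with the launch power, reach a peak, and then fall [2], [3]. The peak is often called the nonlinear Shannon limit. Secondini and Forestieri [4] stressed that it limits particular modulation and detection schemes, and that the existence of such a limit for the capacity had not been demonstrated.

Most rigorous results concern *discrete-time* models, in which the field lives on a fixed grid of $n$ time samples. Kramer, Yousefi and Kschischang [5] proved the upper bound $\log(1+\mathsf{SNR})$ per sample for the split-step model. Turitsyn et al. [6] and Yousefi and Kschischang [7] obtained the per-sample pre-log $1/2$ without dispersion. With dispersion, Keykhosravi, Agrell and Durisi [8] derived a lower bound that saturates when the number of fiber segments is fixed, and Yousefi [9] found the pre-log $1/(2n)$ in that case. Sefidgaran and Yousefi [10] let the number of segments grow and showed that the pre-log is at least $1/2$ for fixed $n$. They note that the capacity of the continuous-time equation may be different.

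Much less is known about the *waveform* model

$$\frac{\partial q}{\partial z}=-j\frac{\beta_2}{2}\frac{\partial^2q}{\partial t^2}+j\gamma|q|^2q+\text{noise}. \tag{1}$$

Kramer [11] analyzed it for $\beta_2=0$ and quantified the spectral broadening. For $\beta_2\ne0$, broadening and dispersion make the channel memory grow with the power, an effect that a fixed grid suppresses. To our knowledge, no lower bound that is unbounded in the power has been proved for (1) with $\beta_2\neq0$ and a fixed launch bandwidth.

Our starting point is the multi-sample receiver of Ghozlan and Kramer [12]. For Wiener phase noise, they let the number of samples per symbol grow with the SNR, apply a nonlinearity that is insensitive to the disturbance, and only then accumulate. We use the same architecture for (1). Their square law is replaced by two densities whose integrals are conserved by noiseless propagation. One density reveals the solitons of a given eigenvalue. The other accumulates to a clock in which these solitons hardly move. For $\beta_2>0$, we prove that this receiver achieves a pre-log of at least $3/20$.

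Several other ingredients come from earlier work. Shamai [13] signaled through the zeros of bandlimited waveforms with an oversampling receiver. Eigenvalue modulation is due to Hasegawa and Nyu [14], see also [15], and noise-induced soliton jitter to Gordon and Haus [16]. The bound state at a sign change of the potential is the Jackiw–Rebbi mode [17]. We use the Lax pair of Zakharov and Shabat [18], and densities built from Weyl solutions as in [19], [20]. Coordinates in which interacting solitons move freely appear in [21]–[23]. Our main technical contribution is an inequality for such a coordinate (Lemma 5) that tolerates distributed noise and is uniform in the transmission interval.

Sec. II specifies the channel, and Sec. III the transmitter and receiver. Sec. IV states the results. Sec. V discusses their scope, and Sec. VI concludes. The proofs are in the appendices.

## II. Waveform Fiber Channel

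Throughout, $j=\sqrt{-1}$, a bar denotes conjugation, $\dagger$ the conjugate transpose, and a prime the derivative in $t$. The Euclidean norm is $|\cdot|$ and the norm of $L^2(\mathbb R)$ is $\|\cdot\|$. For a $T$-periodic function we write $\langle f\rangle=T^{-1}\int_0^Tf\,dt$. Logarithms are natural.

As is usual for fiber models, waveforms are extended periodically beyond the transmission interval $[0,T]$. The input $x(t)$ has frequencies in $[-W/2,W/2]$ only and satisfies $\mathbb E\langle|x|^2\rangle\le P$. For $0\le z\le Z$, the field obeys

$$dq=\Big(-j\frac{\beta_2}{2}q''+j\gamma|q|^2q\Big)dz+\sum_in_i(t)\,dw_i(z) \tag{2}$$

with $\beta_2>0$ and $\gamma>0$. The $w_i$ are independent real Brownian motions, and the $n_i$ run through the functions

$$\sqrt{N_A/(2T)}\;\omega\,e^{j2\pi kt/T},\qquad \omega\in\{1,j\},\quad |k|\le BT/2 .$$

The noise thus has bandwidth $B\ge W$ and spectral density $N_A>0$ per unit length.

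A booster amplifier at the fiber input adds Gaussian noise of density $N_B>0$ in the same band. We represent it by setting $q(-Z_0,\cdot)=x$, where $Z_0=N_B/N_A$, and running (2) without its drift for $-Z_0\le z<0$. We define

$$\mathsf{SNR}=\frac{P}{W(N_B+N_AZ)} .$$

Equation (2) has a unique global solution with continuous paths in every Sobolev space. Indeed, the stochastic convolution is a trigonometric polynomial, local solutions follow by contraction in $H^1$, higher regularity persists, and the energy estimate in Lemma 7 excludes blow-up.

## III. Discrete-time Model

### A. Transmitter

Fix $\delta>0$. Let $N$ be the largest even integer not exceeding $WT/(1+\delta)$, and let $T_s=T/N$ be the symbol interval. We conjugate the field and measure time, distance and amplitude in the units $T_s$, $2T_s^2/\beta_2$ and $\sqrt{\beta_2/\gamma}/T_s$, keeping the same letters. Then $T=N$, and the noiseless equation is

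$$\partial_zq=jq''-2j|q|^2q. \tag{3}$$

Put

$$A=\sqrt{P/2},\qquad M=\lfloor\sqrt A\rfloor,\qquad \Lambda=\log A .$$

Let $g$ be a real Schwartz function with spectrum in $|f|\le(1+\delta)/2$, such that $g(0)=1$ and $g$ vanishes at the other integers. The symbols $X_0,\dots,X_{N-1}$ take values in $\{1,\dots,M\}$, which we call *levels*, and are extended periodically. With $\epsilon_k=(-1)^{k+1}$, the transmitter sends

$$x(t)=A\sin(\pi t)+j\,m(t),\qquad m(t)=\sum_{k\in\mathbb Z}\epsilon_kX_k\,g(t-k). \tag{4}$$

We write $\lesssim$ and $O(\cdot)$ for bounds whose constants depend only on $g$, $\delta$, $W$ and the link parameters. The constants do not depend on $A$, $T$, the symbols or the level. We always take $A$ large, and then $T$ large compared with $A^2$.

We have $|m|+|m'|\lesssim\sqrt A$. Hence (4) meets the bandwidth constraint and even the peak constraint $|x(t)|^2\le P$. By Bessel's inequality, the noise satisfies

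$$\sum_i\|n_i\|_{C^2}^2\lesssim1,\qquad \sum_i\Big(\Re\int_I\bar n_if\,dt\Big)^2\lesssim\int_I|f|^2dt \tag{5}$$

for every interval $I$ of length at most $T$.

### B. Multi-sample Receiver

For an oversampling factor $L$, the receiver divides $[0,T]$ into $\lceil LWT\rceil$ intervals of equal length $\Delta$. It averages $q(Z,\cdot)$ over each interval and rounds the real and imaginary parts to multiples of $\sqrt P\,\mathsf{SNR}^{-4}$. Let $Y$ be the vector of these samples, and let $\hat q$ be the periodic step function that they define.

### C. Information Rates

With $T$ in seconds, the capacity is defined as

$$C(\mathsf{SNR})=\liminf_{T\to\infty}\frac1T\sup I(x;Y), \tag{6}$$

where the supremum is over the admissible input distributions. Data processing at the booster output gives, for every $L$,

$$C(\mathsf{SNR})\le W\log\Big(1+\frac{P}{WN_B}\Big). \tag{7}$$

The model therefore avoids the infinite capacities that arise when one can signal outside the noise band [11].

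## IV. High-SNR Information Rates

We first introduce the two densities used by the receiver. Let

$$\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Q=\begin{pmatrix}0&q\\ \bar q&0\end{pmatrix},\qquad \mathcal L=j\sigma(\partial_t-Q).$$

For bounded periodic $q$, the operator $\mathcal L$ is self-adjoint on $L^2(\mathbb R;\mathbb C^2)$. Fix a level $\xi$ and put $\lambda=\xi+j$. The equation $\mathcal Ly=\lambda y$ reads

$$y'=(Q-j\lambda\sigma)y,\qquad\text{and it implies}\qquad (|y_1|^2-|y_2|^2)'=2|y|^2. \tag{8}$$

The period map of (8) has determinant one. By the second identity, it has no eigenvalue of modulus one. Its eigenvectors thus give solutions $\psi$ and $\chi$ that decay exponentially at $+\infty$ and $-\infty$, respectively. The ratios $a=\psi_1/\psi_2$ and $b=\chi_2/\chi_1$ are periodic, and integrating (8) gives $|a|<1$ and $|b|<1$.

With the Hermitian matrix $G=j\sigma Q$, define

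$$h_\xi=2\,\frac{1+|a|^2}{1-|a|^2},\qquad d_\xi=\Re\frac{1+ab}{1-ab}=\frac{1-|ab|^2}{|1-ab|^2},\qquad \nu_\xi=4\xi+\frac{2\psi^\dagger G\psi}{|\psi|^2}. \tag{9}$$

The function $d_\xi$ is a local density of spectrum near $\xi$, and $h_\xi$ is the local decay rate of $\psi$. We put $D=\sum_{\xi=1}^Md_\xi$. A hat marks quantities computed from $\hat q$.

**Theorem 1 (Logarithmic Growth).** *Consider the channel (2) with the multi-sample receiver and $L\ge\mathsf{SNR}^4$. For every $\delta>0$ there is a constant $K$ such that, for all sufficiently large $\mathsf{SNR}$,*

$$C(\mathsf{SNR})\ge\frac{W}{1+\delta}\Big(\frac3{20}\log\mathsf{SNR}-5\log\log\mathsf{SNR}-K\Big). \tag{10}$$

*The bound is achieved by (4) with independent uniform symbols.*

**Proof.** The argument is in Appendix A. ∎

Combining (7) and (10), we obtain

$$\frac3{20}\le\liminf_{\mathsf{SNR}\to\infty}\frac{C(\mathsf{SNR})}{W\log\mathsf{SNR}}\le\limsup_{\mathsf{SNR}\to\infty}\frac{C(\mathsf{SNR})}{W\log\mathsf{SNR}}\le1 .$$

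No smallness condition is imposed on $\gamma$, $\beta_2$, $Z$ or the noise.

Theorem 1 rests on a statement about where each symbol is found at the output. Define the scales

$$R=\lceil A^{6/5}\Lambda\rceil,\qquad R_1=R\Lambda^2 .$$

We split the symbols into groups of $R$. For $0\le k<N$, put

$$t_k=R\lfloor k/R\rfloor,\qquad I_k=[t_k-3R,\,t_k+3R],\qquad \theta_k=\frac{4A}\pi(k-t_k).$$

The *clock* of level $\xi$ for the group containing $k$ is

$$\tau_{k,\xi}(z,t)=\int_{t_k}^th_\xi(z,s)\,ds+\int_0^{\max(z,0)}(h_\xi\nu_\xi)(\zeta,t_k)\,d\zeta. \tag{11}$$

**Theorem 2 (Soliton Tracking).** *Let $S_k=\{t\in I_k:|\tau_{k,X_k}(Z,t)-\theta_k|\le3R_1\}$. For every symbol sequence in (4),*

$$\frac1N\sum_{k=0}^{N-1}\Pr\Big[\int_{S_k}d_{X_k}(Z,t)\,dt<\frac1{2\Lambda}\Big]\lesssim\frac1\Lambda. \tag{12}$$

**Proof.** The argument is in Appendix B. ∎

Consecutive values of $\theta_k$ differ by $4A/\pi$. Theorem 2 therefore locates the origin of a soliton to within about $A^{1/5}$ symbols, while solitons of the same level are about $A^{1/2}$ symbols apart. The ratio $A^{3/10}$ accounts for the pre-log $3/20$.

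## V. Discussion

1) The receiver has the structure of the double-filtering receiver in [12]: fine sampling, a nonlinear map, and accumulation. Here the map is $\hat q\mapsto(\hat h_\xi,\hat d_\xi)$. The decoder does not back-propagate, and the proof never compares the noisy field with a noiseless one.

2) The last term of (11) depends on the field inside the fiber and is unknown to the receiver. It is a single number per group and level. It plays the role of the accumulated phase in [12], and describing it costs a vanishing rate.

3) The exponent $1/5$ comes from the sixth moment of the field, which a conserved quantity controls. Higher moments might raise the pre-log toward $1/4$, the limit set by the alphabet in (4). The exact pre-log remains open. We have not optimized the oversampling factor.

4) Theorem 1 concerns a fixed launch bandwidth and a fixed noise bandwidth. It does not show that the rate divided by the *propagating* bandwidth is unbounded. The receiver quantizes but adds no white thermal noise. These idealizations matter [11]. Heuristically, white noise would move the eigenvalue of a soliton of width $1/A$ by about $\sqrt A$, which is the whole range of our levels. The theorem is thus a statement about the model (2), not a design for practical power levels.

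5) Normal dispersion is used twice: it makes the conserved energies positive and the operator $\mathcal L$ self-adjoint. The case $\beta_2<0$ is left open.

## VI. Conclusion

We examined the stochastic nonlinear Schrödinger channel with normal dispersion and strictly bandlimited inputs. With a multi-sample receiver, its capacity grows logarithmically with the SNR, and the pre-log lies between $3/20$ and $1$. In this model, the mixing of signal and distributed noise imposes no ceiling on the rate. Anomalous dispersion, wideband noise and receivers of fixed bandwidth call for further work.

## Appendix A: Logarithmic Growth

We derive Theorem 1 from Theorem 2 and Lemmas 7 and 8. Write $\operatorname{av}_k$ for $N^{-1}\sum_{k=0}^{N-1}$. For periodic $f\ge0$ we have

$$\operatorname{av}_k\int_{t_k-4R}^{t_k+4R}f\,dt\lesssim R\langle f\rangle. \tag{13}$$

*Side information.* For each group and level, let $o_{k,\xi}$ be the integer nearest to $\tau_{k,\xi}(Z,t_k)$ if $|\tau_{k,\xi}(Z,t_k)|\le2A^3$, and zero otherwise. The collection $V$ of these integers has entropy

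$$\mathsf H(V)\lesssim\lceil N/R\rceil M\Lambda\lesssim NA^{-7/10}. \tag{14}$$

*Lists.* From $(Y,V)$ one can compute

$$\hat S_k(\xi)=\Big\{t\in I_k:\Big|o_{k,\xi}+\int_{t_k}^t\hat h_\xi\,ds-\theta_k\Big|\le4R_1\Big\},\qquad \mathcal X_k=\Big\{\xi:\int_{\hat S_k(\xi)}\hat d_\xi\,dt\ge\frac1{4\Lambda}\Big\}.$$

Fix $\xi$ and $t$. The point $t$ lies in the windows of $O(1)$ groups. Within a group, it lies in $\hat S_k(\xi)$ for $O(R_1/A)$ indices $k$. Lemmas 7 and 8 give $\sum_\xi\mathbb E\langle\hat d_\xi\rangle\lesssim\Lambda$, so that

$$\operatorname{av}_k\mathbb E|\mathcal X_k|\lesssim\Lambda\frac{R_1}A\sum_\xi\mathbb E\langle\hat d_\xi\rangle\lesssim A^{1/5}\Lambda^5. \tag{15}$$

*List errors.* At $z=Z$, consider the three events

$$\int_{S_k}d_{X_k}\ge\frac1{2\Lambda},\qquad \sum_\xi\int_{I_k}h_\xi\le A^3,\qquad \sum_\xi\int_{I_k}\big(|h_\xi-\hat h_\xi|+|d_\xi-\hat d_\xi|\big)\le\frac1{4\Lambda}.$$

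On average over $k$, each fails with probability $O(1/\Lambda)$. For the first event, this is Theorem 2. For the other two, (13) and Lemmas 7 and 8 bound the averaged expectations by $O(MRA)$ and $O(MRA^{-3})$. Markov's inequality then applies because $MR\lesssim A^{17/10}\Lambda$.

Suppose that all three events occur. Then $S_k$ is not empty, and so

$$|\tau_{k,X_k}(Z,t_k)|\le\theta_k+3R_1+A^3\le2A^3 .$$

The clock in the definition of $\hat S_k(X_k)$ therefore differs from $\tau_{k,X_k}(Z,\cdot)$ by at most one on $I_k$. It follows that $S_k\subset\hat S_k(X_k)$ and $X_k\in\mathcal X_k$. Thus

$$\operatorname{av}_k\Pr[X_k\notin\mathcal X_k]\lesssim1/\Lambda. \tag{16}$$

*Rate.* For independent uniform symbols,

$$\begin{aligned}
\frac1NI(x;Y)&\overset{(a)}\ge\log M-\frac{\mathsf H(V)}N-\operatorname{av}_k\mathsf H(X_k|Y,V)\\
&\overset{(b)}\ge\log M-\frac{\mathsf H(V)}N-\log2-\log\big(1+\operatorname{av}_k\mathbb E|\mathcal X_k|\big)-\operatorname{av}_k\Pr[X_k\notin\mathcal X_k]\log M\\
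&\overset{(c)}\ge\frac3{10}\log A-5\log\Lambda-O(1).
\end{aligned}$$

Step $(a)$ uses the chain rule, $(b)$ uses Fano's inequality for lists and Jensen's inequality, and $(c)$ uses (14)–(16). The symbol rate tends to $W/(1+\delta)$ as $T\to\infty$, and $A^2$ is proportional to $\mathsf{SNR}$. This proves (10). ∎

## Appendix B: Soliton Tracking

We prove Theorem 2 using the lemmas of Appendices C and D. The symbols are fixed.

### A. Transported modes

Define the skew-adjoint operator

$$\mathcal B=j\sigma\big(2\partial_t^2-2Q\partial_t-Q'-|q|^2\big). \tag{17}$$

Expanding the products with $\sigma Q=-Q\sigma$ and $Q^2=|q|^2$ gives $[\mathcal B,\mathcal L]=Q''-2|q|^2Q$. Hence (3) is the Lax equation $\partial_z\mathcal L=[\mathcal B,\mathcal L]$ [18].

For $z\le0$, let $u_k(z)$, $k\in\mathbb Z$, be the orthonormal functions of Lemma 6(a). For $z>0$, let them solve

$$\partial_zu_k=\mathcal Bu_k,$$

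where $\mathcal B$ is built from the *noisy* field. The coefficients are smooth and periodic in $t$ and continuous in $z$. The usual energy estimates therefore give an adapted evolution that preserves every $H^s(\mathbb R)$ and is unitary on $L^2(\mathbb R)$. In particular, the $u_k$ stay orthonormal, and $u_{k+N}(z,t)=u_k(z,t-N)$.

Put

$$v_k=(\mathcal L-X_k-j)u_k,\qquad \kappa_k=\|qu_k\|+\|v_k\|+\sqrt A .$$

The definition of $\mathcal L$ gives $\|u_k'\|+\|\mathcal Lu_k\|\lesssim\kappa_k$. By the Lax equation,

$$dv_k=\mathbf 1_{z>0}\,\mathcal Bv_k\,dz-j\sigma\sum_i\begin{pmatrix}0&n_i\\ \bar n_i&0\end{pmatrix}u_k\,dw_i .$$

Since $\mathcal B$ is skew-adjoint, Itô's formula, (5) and Lemma 6(a) yield

$$\mathbb E\|v_k(z)\|^2\lesssim1,\qquad -Z_0\le z\le Z. \tag{18}$$

### B. The field seen by a mode

The Lieb–Thirring inequality [24] states that every finite family $\{f_k\}\subset H^1(\mathbb R;\mathbb C^2)$ that is orthonormal in $L^2$ satisfies

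$$\int\Big(\sum_k|f_k|^2\Big)^3dt\le K_0\sum_k\|f_k'\|^2$$

with a universal constant $K_0$.

Let $\varrho=\sum_{k\in\mathbb Z}|u_k|^2$, which is periodic with $\langle\varrho\rangle=1$, and let $\kappa^2=\operatorname{av}_k\kappa_k^2$. Apply the inequality to the modes with $0\le k<rN$, divide by $rN$, and let $r\to\infty$. By Fatou's lemma, $\langle\varrho^3\rangle\lesssim\kappa^2$. Hölder's inequality now gives

$$\operatorname{av}_k\|qu_k\|^2=\langle|q|^2\varrho\rangle\le\langle|q|^6\rangle^{1/3}\langle\varrho^3\rangle^{1/6}\langle\varrho\rangle^{1/2}\lesssim\langle|q|^6\rangle^{1/3}\kappa^{1/3}.$$

By Young's inequality, $\kappa^2\lesssim\langle|q|^6\rangle^{2/5}+\operatorname{av}_k\|v_k\|^2+A$. Lemma 7 and (18) imply

$$\operatorname{av}_k\mathbb E\,\kappa_k(z)^2\lesssim A^{12/5}. \tag{19}$$

### C. Motion relative to the clock

Fix a smooth function $\varphi$ with $0\le\varphi\le1$ that equals one on $[-1,1]$ and vanishes outside $(-3,3)$. For a given $k$, we drop the subscripts on $\tau$, $h$, $d$ and $\nu$, which all refer to the level $X_k$. Define

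$$f(y,t)=\varphi\Big(\frac{y-\theta_k}{R_1}\Big)\varphi\Big(\frac{t-t_k}R\Big),\qquad \Phi_k(z)=\int f(\tau(z,t),t)\,|u_k(z,t)|^2dt .$$

We have $0\le\Phi_k\le1$. At launch, $u_k$ is supported in $|t-k|\le1/2$. There Lemma 6(c) and the bound $h\lesssim A$ of Lemma 3(b) give $|\tau-\theta_k|\lesssim R\Lambda+A$, which is less than $R_1$. Hence $\Phi_k(-Z_0)=1$.

Let $\tau_i$ and $\tau_{ii}$ be the first and second derivatives of $\int_{t_k}^th\,ds$ with respect to $q$ in the direction $n_i$. By (11), Lemma 5(a) and Itô's formula,

$$d\tau=\mathbf 1_{z>0}\,h\nu\,dz+\sum_i\tau_i\,dw_i+\frac12\sum_i\tau_{ii}\,dz .$$

Moreover, $\tau'=h$ and $\partial_z|u_k|^2=\mathbf 1_{z>0}\,J[u_k]'$, with the current $J$ of (26). After an integration by parts, the drift of $\Phi_k$ is

$$\mu_k=\mathbf 1_{z>0}\int\Big(f_y\,h\big(\nu|u_k|^2-J[u_k]\big)-f_t\,J[u_k]\Big)dt+\frac12\sum_i\int\big(f_y\tau_{ii}+f_{yy}\tau_i^2\big)|u_k|^2dt .$$

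We bound the first term by Lemma 5(b), the second by $\int|J[u_k]|\lesssim\kappa_k$, and the noise terms by Lemma 4 and (5). This gives

$$|\mu_k|\lesssim\frac{\kappa_k\|v_k\|}{R_1}+\frac{\kappa_k}R+\frac1{R_1}\Big(1+\int_{I_k}D\Big)+\frac1{R_1^2}\int_{I_k}hd. \tag{20}$$

Since $d\le h$, we have $hd\le A^{6/5}D+A^{-24/5}h^6$. Lemma 3(b) with a cutoff function gives, for every level,

$$\int_{I_k}h^6\lesssim\int_{t_k-4R}^{t_k+4R}(1+|q|)^6 .$$

By (13) and Lemma 7, we obtain

$$\operatorname{av}_k\mathbb E\int_{I_k}D\lesssim R\Lambda,\qquad \operatorname{av}_k\mathbb E\int_{I_k}hd\lesssim RA^{6/5}\Lambda\le R^2 .$$

Inserting these bounds, (18) and (19) into (20) yields

$$\operatorname{av}_k\mathbb E|\mu_k|\lesssim\frac{A^{6/5}}R+\frac{R\Lambda}{R_1}+\frac{R^2}{R_1^2}\lesssim\frac1\Lambda .$$

The process $\Phi_k$ is bounded and its drift is integrable, so its local martingale part has mean zero. Integrating over $z$ gives

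$$\operatorname{av}_k\mathbb E[1-\Phi_k(Z)]\lesssim1/\Lambda. \tag{21}$$

By (18), (21) and Markov's inequality, we have $\Phi_k(Z)\ge1/2$ and $\|v_k(Z)\|^2\le\Lambda$, except with average probability $O(1/\Lambda)$. When both hold, Lemma 3(c) gives

$$\frac12\le\int_{S_k}|u_k|^2dt\le\Lambda\int_{S_k}d\,dt .$$

This proves (12). ∎

*Remark.* Normal dispersion lets a strong field sweep past a soliton at a speed of order $A$. The function $f$ avoids tracking this motion. The flux of the mode and the flux of the clock contain the same large term, and Lemma 5(b) shows that it cancels up to the residual $v_k$. By (18), the residual does not grow with the power.

## Appendix C: Supporting Lemmas on the Densities

In this appendix, $q$ is deterministic, bounded and periodic, and the level $\xi$ is fixed. Let $F(t)=\int_t^\infty|\psi|^2ds$. By (8),

$$F=\tfrac12|\psi_2|^2(1-|a|^2),\qquad h=|\psi|^2/F=-(\log F)'. \tag{22}$$

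Likewise, $\int_{-\infty}^t|\chi|^2ds=\frac12|\chi_1|^2(1-|b|^2)$. The Wronskian $\det(\chi,\psi)=\chi_1\psi_2(1-ab)$ is constant.

**Lemma 3.**

*(a) We have $h\ge2$, $\;d\le h$, $\;|1-ab|^{-1}\le h$ and $|1-ab|^{-2}\le hd$.*

*(b) For $2\le p<\infty$ and $0\le\phi\in W^{1,p}(\mathbb R)$,*

$$\|h\phi\|_p\le2\|\phi'\|_p+2\|(1+|q|)\phi\|_p .$$

*Also $\langle h^p\rangle\le2^p\langle(1+|q|)^p\rangle$ and $\|h\|_\infty\le2+2\|q\|_\infty$.*

*(c) The kernel $\mathcal R(t,s)$ of $(\mathcal L-\lambda)^{-1}$ satisfies $\int\|\mathcal R(t,s)\|_{\rm HS}^2\,ds=d(t)$. Consequently, $|u(t)|^2\le d(t)\,\|(\mathcal L-\lambda)u\|^2$ for $u\in H^1$.*

**Proof.** Part (a) follows from (9), using $|ab|\le|a|$ and $|1-ab|\ge1-|ab|$.

For (b), equation (8) gives $|(\log|\psi|^2)'|\le2(1+|q|)$, and (22) gives $h'=h^2+h(\log|\psi|^2)'$. Hence

$$h^2\le h'+2(1+|q|)h .$$

Multiply by $h^{p-2}\phi^p$, integrate by parts, and apply Hölder's inequality. For the periodic bound, take $\phi=1$ and integrate over one period. Letting $p\to\infty$ gives the last claim.

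For (c), let $v=(\mathcal L-\lambda)u$, so that $u'=(Q-j\lambda\sigma)u-j\sigma v$. The coefficient matrix has trace zero, and therefore

$$\det(u,\psi)(t)=j\int_t^\infty\det(\sigma v,\psi)\,ds,\qquad \det(u,\chi)(t)=-j\int_{-\infty}^t\det(\sigma v,\chi)\,ds. \tag{23}$$

Every vector $u$ satisfies

$$u=\frac{\det(u,\psi)\,\chi-\det(u,\chi)\,\psi}{\det(\chi,\psi)}. \tag{24}$$

These formulas identify the kernel. Its squared norm integrates to

$$\frac{(1+|b|^2)(1-|a|^2)+(1+|a|^2)(1-|b|^2)}{2|1-ab|^2}=d. \qquad∎$$

**Lemma 4.** *Replace $q$ by $q+\varepsilon n$, with $n$ bounded and periodic, and let dots denote derivatives in the real parameter $\varepsilon$ at zero. Then $|\ddot d|\le4\|n\|_\infty^2d$. There is a function $\Gamma$, independent of $n$, with $|\Gamma|^2\le4hd$, such that for $s<t$*

$$\int_s^t\dot h=-2\,\Re\int_s^t\bar n\Gamma+O(\|n\|_\infty),\qquad \Big|\int_s^t\ddot h\Big|\lesssim\|n\|_\infty^2\Big(1+\int_s^td\Big).$$

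**Proof.** By scaling, assume $\|n\|_\infty=1$. Allow $\varepsilon$ to be complex, and give $Q$ the entries $q+\varepsilon n$ and $\bar q+\varepsilon\bar n$. Then (8) becomes

$$(|y_1|^2-|y_2|^2)'\ge2(1-|\varepsilon|)\,|y|^2 .$$

The construction of Sec. IV thus applies for $|\varepsilon|<1$. The eigenvalues of the period map are simple, so $a$ and $b$ are holomorphic maps of the unit disc into itself. The classical coefficient bounds for such maps give

$$|\dot a|+|\ddot a|\lesssim1-|a|^2,\qquad |\dot b|\lesssim1-|b|^2 .$$

The function $(1+ab)/(1-ab)$ has positive real part, and Carathéodory's coefficient bound gives $|\ddot d|\le4d$.

Now let $\varepsilon$ be real. From (8),

$$a'=-2j\lambda a+q-\bar qa^2,\qquad b'=2j\lambda b+\bar q-qb^2,\qquad (\log\psi_2)'=j\lambda+\bar qa .$$

With (22), this gives $h=2-2\Re(\bar qa)-(\log(1-|a|^2))'$. The function $c=b/(1-ab)$ satisfies

$$c'=2(j\lambda+\bar qa)c+\bar q, \tag{25}$$

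while $\dot a'=-2(j\lambda+\bar qa)\dot a+n-\bar na^2$. Hence $(c\dot a)'=\bar q\dot a+c(n-\bar na^2)$, and

$$\int_s^t\dot h=-2\,\Re\int_s^t\frac{\bar na-nb}{1-ab}-\Big[2\,\Re\frac{b\dot a}{1-ab}+\partial_\varepsilon\log(1-|a|^2)\Big]_s^t .$$

This identity holds for every real $\varepsilon$ and may be differentiated again.

Both $1-|a|^2$ and $1-|b|^2$ are at most $1-|ab|^2\le2|1-ab|$. So the bracket and its $\varepsilon$-derivative are $O(1)$. The $\varepsilon$-derivative of the integrand is $O\big((|\dot a|+|\dot b|)/|1-ab|^2\big)=O(d)$. Finally, take $\Gamma=a/(1-ab)-\bar c$ and use Lemma 3(a). ∎

A direct calculation from (17) gives the pointwise identity

$$2\,\Re(u^\dagger\mathcal Bu)=J[u]',\qquad J[u]=4\,\Re(u^\dagger\mathcal Lu)+2u^\dagger Gu. \tag{26}$$

**Lemma 5.**

*(a) Along smooth periodic solutions of (3), we have $\partial_zh=(h\nu)'$, and $\langle d\rangle$ is constant.*

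*(b) For $u\in H^1$ and $v=(\mathcal L-\lambda)u$,*

$$\int h\,\big|\nu|u|^2-J[u]\big|\,dt\le8\big(\|u'\|+2\|qu\|+\|u\|\big)\,\|v\|. \tag{27}$$

**Proof.** (a) On solutions of (8), the operator $\mathcal B$ acts as the periodic matrix

$$-j\sigma(2\lambda^2+|q|^2)+2\lambda Q+j\sigma Q' .$$

By the Lax equation, the evolution $\partial_z\psi=\mathcal B\psi$ preserves both (8) and the eigenvalue $\exp(T\langle j\lambda+\bar qa\rangle)$ of the period map. So $\psi$ remains the decaying solution. Integrating (26) over $[t,\infty)$ gives $\partial_zF=-J[\psi]=-\nu|\psi|^2$. Thus $-\partial_z\log F=h\nu$, and the first claim follows from (22).

The eigenvalue is conserved for every $\lambda$ in the upper half-plane. Equation (25) gives $(c\,\partial_\lambda a)'=\bar q\,\partial_\lambda a-2jac$, so that

$$\partial_\lambda\langle j\lambda+\bar qa\rangle=j\Big\langle\frac{1+ab}{1-ab}\Big\rangle .$$

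Hence $\langle d\rangle$ is conserved.

(b) By (9) and (26),

$$\nu|u|^2-J[u]=-4\,\Re(u^\dagger v)+2|u|^2\Big(\frac{\psi^\dagger G\psi}{|\psi|^2}-\frac{u^\dagger Gu}{|u|^2}\Big).$$

The matrix $G$ has norm $|q|$. The orthogonal projections onto $u$ and $\psi$ differ by $2|\det(u,\psi)|/(|u||\psi|)$ in trace norm. Using (22) and (23), we obtain

$$h\,\big|\nu|u|^2-J[u]\big|\le4h|u||v|+4|qu|\,\tilde v,\qquad \tilde v(t)=\frac{|\psi(t)|}{F(t)}\int_t^\infty|v||\psi|\,ds .$$

Hardy's inequality states that

$$\int_0^\infty\Big(\frac1y\int_0^y\phi\Big)^2dy\le4\int_0^\infty\phi^2dy .$$

With the substitution $y=F(t)$ and $\phi=|v|/|\psi|$, it reads $\|\tilde v\|\le2\|v\|$. The left side of (27) is therefore at most $4\|hu\|\|v\|+8\|qu\|\|v\|$. Lemma 3(b) with $p=2$ and $\phi=|u|$ completes the proof. ∎

## Appendix D: Supporting Lemmas on the Signals

**Lemma 6.** *Let $q=x$ be the launch signal (4).*

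*(a) There are smooth orthonormal functions $u_k$, $k\in\mathbb Z$, supported in $|t-k|\le1/2$, with $u_{k+N}(t)=u_k(t-N)$ and $\|(\mathcal L-X_k)u_k\|\lesssim1$.*

*(b) We have $\langle D\rangle\lesssim\Lambda$.*

*(c) For every level $\xi$ and integer $k$, $\int_k^{k+1}h_\xi\,dt=4A/\pi+O(\Lambda)$.*

**Proof.** For $\epsilon=\pm1$, let $e_\epsilon=(1,\epsilon)^{\mathsf T}$. Then

$$(Q-j\lambda\sigma)e_\epsilon=\epsilon A\sin(\pi t)\,e_\epsilon+j(\epsilon m-\lambda)\,e_{-\epsilon}. \tag{28}$$

(a) With $\varphi$ as in Appendix B, let $u_k$ be the unit-norm multiple of

$$\varphi(6(t-k))\exp\Big(-\frac A\pi\big(1-\cos\pi(t-k)\big)\Big)\,e_{\epsilon_k}.$$

The derivative of the exponent is $\epsilon_kA\sin\pi t$, and $\epsilon_km(k)=X_k$. By (28) with $\lambda=X_k$, the residual has norm $\|(m-m(k))u_k\|$, up to a cutoff term that is exponentially small in $A$. This is $O(1)$, because $|m'|\lesssim\sqrt A$ and $\|(t-k)u_k\|\lesssim A^{-1/2}$.

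(b) We have $\mathcal L^2=-\partial_t^2+|q|^2+Q'$ and $|q'|\lesssim A$. For a suitable constant $K_1$, it follows that

$$\mathcal L^2+K_1A\ge\mathcal H:=-\partial_t^2+A^2\sin^2\pi t+A .$$

For real $y$, we have $\sum_{\xi=1}^M((y-\xi)^2+1)^{-1}\lesssim A/(y^2+K_1A)$. Let $I=[k,k+1]$. Lemma 3(c), the spectral theorem and the monotonicity of the operator inverse give

$$\int_ID\,dt\lesssim A\operatorname{tr}(\mathbf 1_I\mathcal H^{-1}\mathbf 1_I).$$

Imposing Neumann conditions at the multiples of $1/M$ lowers $\mathcal H$. On a cell at distance $r/M$ from the nearest integer, the $p$th Neumann eigenvalue is at least a constant times $A(1+r^2+p^2)$, for $p\ge0$. Hence

$$\int_ID\,dt\lesssim\sum_{r=0}^M\sum_{p\ge0}\frac1{1+r^2+p^2}\lesssim\Lambda .$$

(c) Let $\alpha(t)=A|\sin\pi t|$ and $\eta=K_2\sqrt A$, where the constant $K_2\ge2$ is chosen so that $|m|+|\lambda|\le\eta$. Lemma 3 gives $2\le h\lesssim A$. By (22), for $s<t$,

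$$\int_s^th=2\log\frac{|\psi(s)|}{|\psi(t)|}+O(\Lambda). \tag{29}$$

We have $|(\log|\psi|)'|\le1+|q|\le1+\alpha+\min(\eta,\eta^2/\alpha)$. Integrating over $[k,k+1]$ gives the upper bound.

For the lower bound, let $[s_0,s_1]\subset[k,k+1]$ be the interval on which $\alpha\ge2\eta$. Put $\epsilon=(-1)^k$, and consider the solution $y=y_+e_\epsilon+y_-e_{-\epsilon}$ of (8) with $y(s_0)=e_\epsilon$. By (28), the ratio $r=|y_-/y_+|$ satisfies

$$r'\le-2\alpha r+\eta(1+r^2).$$

At a point where $r=2\eta/\alpha\le1$, this gives $r'\le-2\eta$. On the other hand, $(2\eta/\alpha)'\ge-\pi A/(2\eta)>-2\eta$. So $r\le2\eta/\alpha$ throughout $[s_0,s_1]$, and $(\log|y_+|)'\ge\alpha-2\eta^2/\alpha$. Integration yields

$$\log|y(s_1)|\ge2A/\pi-O(\Lambda).$$

Now expand $y$ by (24), where the determinants are constant and may be evaluated at $s_0$. Lemma 3(a) gives $|\chi||\psi|/|\det(\chi,\psi)|\le2h\lesssim A$ at every point. Therefore

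$$|y(s_1)|\lesssim A\Big(\frac{|\psi(s_0)|}{|\psi(s_1)|}+\frac{|\psi(s_1)|}{|\psi(s_0)|}\Big).$$

By (29) and $h>0$, this implies $\log|y(s_1)|\le\frac12\int_k^{k+1}h+O(\Lambda)$. The lower bound follows. ∎

**Lemma 7.** *For the input (4), all levels $\xi$, and $-Z_0\le z\le Z$,*

$$\mathbb E\langle|q'|^2\rangle\lesssim A^4,\qquad \mathbb E\langle|q|^6\rangle\lesssim A^6,\qquad \mathbb E\langle h_\xi^6\rangle\lesssim A^6,\qquad \mathbb E\langle D\rangle\lesssim\Lambda .$$

**Proof.** Equation (3) conserves the two classical integrals [18]

$$E_1=\langle|q'|^2+|q|^4\rangle,\qquad E_2=\big\langle|q''|^2+6|q|^2|q'|^2+((|q|^2)')^2+2|q|^6\big\rangle .$$

At launch, $E_1\lesssim A^4$ and $E_2\lesssim A^6$. The second derivative of either functional in a direction $n$ is $O(\|n\|_{C^2}^2(1+E_1))$. By (5), both Itô drifts are $O(1+E_1)$. Gronwall's inequality, applied up to stopping times and followed by Fatou's lemma, gives $\mathbb EE_1\lesssim A^4$ and $\mathbb EE_2\lesssim A^6$. This proves the first two bounds, and Lemma 3(b) gives the third.

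By Lemma 5(a), equation (3) also conserves $\langle D\rangle$. By Lemma 4 and (5), its Itô drift is $O(\langle D\rangle)$. The same argument and Lemma 6(b) give the last bound. ∎

**Lemma 8.** *If $L\ge\mathsf{SNR}^4$, then at $z=Z$ and for every level $\xi$,*

$$\mathbb E\big\langle|h_\xi-\hat h_\xi|+|d_\xi-\hat d_\xi|\big\rangle\lesssim A^{-3}.$$

**Proof.** Write $[f]_p=(\mathbb E\langle|f|^p\rangle)^{1/p}$. We have $\Delta\lesssim A^{-8}$, and the rounding error is $O(A^{-7})$. Poincaré's inequality and Lemma 7 give $[q-\hat q]_2\lesssim A^{-6}$. Jensen's inequality gives $[\hat q]_6\lesssim A$, so that $[h]_6+[\hat h]_6\lesssim A$ by Lemma 3(b).

As in (23), $|\det(\psi,\hat\psi)(t)|\le\int_t^\infty|q-\hat q||\psi||\hat\psi|\,ds$. Since $h\ge2$, equation (22) gives

$$|\psi(s)|^2\le h(s)\,e^{-2(s-t)}|\psi_2(t)|^2,\qquad s\ge t,$$

and likewise for $\hat\psi$. Dividing by $|\psi_2(t)\hat\psi_2(t)|$, we obtain

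$$|a-\hat a|(t)\le\int_t^\infty e^{-2(s-t)}\,|q-\hat q|\,(h\hat h)^{1/2}\,ds .$$

Minkowski's and Hölder's inequalities give $[a-\hat a]_{3/2}\lesssim A^{-5}$. The same argument, with $\chi$ in place of $\psi$ and time reversed, gives $[b-\hat b]_{3/2}\lesssim A^{-5}$.

Finally, (9) and Lemma 3(a) imply

$$|h-\hat h|+|d-\hat d|\lesssim h\hat h\,\big(|a-\hat a|+|b-\hat b|\big).$$

Since $[h\hat h]_3\lesssim A^2$, Hölder's inequality completes the proof. ∎
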